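\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\G}{\Gamma}

\begin{document}

\title[Transformations for generalized Lambert series]{A short proof of the explicit transformations for the generalized Lambert series associated with $\sigma_a^{(N)}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma_a^{(N)}(n)$ be the sum of $d^a$ over all $d$ with $d^N\mid n$. Banerjee, Dixit and Gupta transformed $\sum_{n\geq1}\sigma_a^{(N)}(n)e^{-ny}$ into a series of Meijer $G$-functions for $\re(a)>-1$, and continued the identity to $\re(a)>-(2m+2)N-1$. We obtain both results at once by shifting the line of integration in one absolutely convergent Mellin integral. The proof uses no Vorono\"{\i} summation formula, no asymptotic theory of the $G$-function and no analytic continuation in $a$ or $y$. It gives the two identities for $\re(a)>-N$ and $\re(a)>-(2m+3)N$, which are larger half-planes when $N\geq2$.
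\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lambert series attaches to an arithmetic function $f$ the sum $\sum_{n\geq1}f(n)/(e^{ny}-1)$, where $\re(y)>0$. When $f(n)$ is an odd power of $n$, its behavior under $y\mapsto4\pi^2/y$ is classical. It comprises the modularity of the Eisenstein series on $\mathrm{SL}_2(\mathbb Z)$ and Ramanujan's formula for $\zeta(2m+1)$.

For $N\in\mathbb N$ and $a\in\mathbb C$, consider more generally
\begin{equation}\label{series}
\sum_{n=1}^\infty\frac{n^a}{e^{n^Ny}-1}=\sum_{n=1}^\infty\sigma_a^{(N)}(n)e^{-ny},\qquad\text{where}\quad\sigma_a^{(N)}(n):=\sum_{d^N\mid n}d^a.
\end{equation}
This series appears, with $a-N$ even, in Ramanujan's Lost Notebook \cite[p.~332]{lnb}. Wigert \cite{wig} studied the case $a=0$. Kanemitsu, Tanigawa and Yoshimoto \cite{kty} transformed it for certain integers $a\equiv N\pmod 2$, and Dixit and Maji \cite{dm} extended their work to the other such integers.

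For complex $a$ and $N=1$, an explicit transformation was found by Dixit, Kesarwani and Kumar \cite[Theorems 2.4, 2.5]{dkk} through Vorono\"{\i} summation. Dixit and Kumar \cite{dk} gave a simpler proof of the case where $a$ is a positive even integer, using the Lipschitz summation formula. Having $a$ complex allows one to differentiate with respect to it, as in the recent work of Chorge, Dixit and Kumar \cite{cdk}.

The transformation for every $N$ and complex $a$ is due to Banerjee, Dixit and Gupta \cite[Theorems 2.1, 2.3]{bdg}. Theirs is the only proof in this generality that we know of. It has four stages.
\begin{enumerate}
\item It applies the Vorono\"{\i} summation formula of Dixit, Maji and Vatwani \cite[Theorem 2.4]{dmv}, valid for $-1<\re(a)<N$, whose kernel is the oscillatory integral
\[
H_a^{(N)}(x)=\int_0^\infty t^{a-N}\cos(xt)\cos(t^{-N})\,dt.
\]
That formula rests on a conditionally convergent Mellin--Barnes representation of the kernel \cite[Theorem 2.1]{dmv}, which is proved with the theory of linear differential equations.
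\item It expresses a Laplace transform involving the kernel as a Meijer $G$-function.
\item It expands this $G$-function at infinity \cite[Theorem 2.2]{bdg}, using the general theory in \cite{luke}.
\item It makes three analytic continuations: to $\re(a)\geq N$, to complex $y$, and to $\re(a)\leq-1$.
\end{enumerate}

The goal of this paper is a direct proof. We write \eqref{series} as a Mellin integral, move the line to the left, and apply the functional equation of $\zeta(s)$. The point is that we can then stay on that line. The dual Dirichlet series converges absolutely there, and the integral attached to each of its terms is already the one that \emph{defines} the required $G$-function, up to finitely many residues. These residues are exactly the terms subtracted in \cite[Theorem 2.3]{bdg}. Stages (1), (3) and (4) therefore disappear, and only a change of variable remains of stage (2).

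The technique is classical, and we make no claim to it. It was applied to \eqref{series} with integer $a$ in \cite{kty,dm}, and with $N=1$ and complex $a$ by Bettin and Conrey \cite{bc} in their study of period functions. Closest to our argument is the beginning of the proof of \cite[Theorem 2.4]{dmv}. It makes such a shift for a general test function and meets the same dual series, but then moves to a narrow strip in order to bring in $H_a^{(N)}$. Our use of the multiplication formula to recognize the $G$-function follows \cite{bdg}.

\section{Main results}

Throughout, $N\in\mathbb N$, $\re(y)>0$, powers take their principal values, empty sums are zero, and
\[
\lambda:=\frac{1+a}{N},\qquad\nu:=\frac{a}{2N},\qquad S_a^{(N)}(n):=\sum_{d^N\ell=n}\ell^{\lambda-1}.
\]
We first recall the special function that occurs. Put $b=\frac12+\frac{1-a}{2N}$, and let $\langle\cdot\rangle$ denote a list indexed by $1\leq j\leq N$. For $|\arg X|<\pi$, the definition of the Meijer $G$-function \cite[\S16.17]{nist} reads
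\begin{align}
\mathcal G_a(X)&:=G_{1,\,2N+1}^{N+1,\,1}\left(\begin{matrix}b\\ b,\langle\frac jN\rangle;\langle1+\frac3{2N}-\frac jN\rangle\end{matrix}\,\Bigg|\,X\right)\nonumber\\
&\phantom{:}=\frac1{2\pi i}\int_L\G(b-w)\G(1-b+w)\prod_{j=1}^N\frac{\G\left(\frac jN-w\right)}{\G\left(w+\frac jN-\frac3{2N}\right)}\,X^w\,dw.\label{Gdef}
\end{align}
The path $L$ runs from $-i\infty$ to $i\infty$. It has the poles of $\G(1-b+w)$ on its left, and those of $\G(b-w)$ and $\G(\frac jN-w)$ on its right. Such a path exists unless $a\in\{-N-1,-N-3,\dots\}$. We also write
\[
P_a(y):=-\frac{\zeta(-a)}2+\frac{\zeta(N-a)}y+\frac{\G(\lambda)\zeta(\lambda)}{Ny^\lambda}.
\]

The first result is \cite[Theorem 2.1]{bdg}, where it is stated for $\re(a)>-1$.

\begin{theorem}\label{main}
For $\re(a)>-N$ and $\re(y)>0$,
\begin{equation}\label{maineq}
\sum_{n=1}^\infty\sigma_a^{(N)}(n)e^{-ny}=P_a(y)+\frac{N^{3/2}}{\pi^{5/2}}\left(\frac{2\pi}y\right)^{\frac{a-1}N}\sum_{n=1}^\infty\frac{S_a^{(N)}(n)}{n^{2/N}}\,\mathcal G_a\left(\frac{4\pi^{2N+2}n^2}{y^2N^{2N}}\right),
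\end{equation}
and the series on the right converges absolutely.
\end{theorem}

The second result is written in \cite{bdg} in terms of the functions
\begin{align*}
{}_{\frac12}K_\nu^{(N)}(z,0)&=2^{\frac2N-\frac12}\pi^{(1-N)\nu}z^{\nu-\frac2N}\,\mathcal G_a\left(\frac{z^2}4\right),\\
C_{m,N}\left(\tfrac12,\nu,0;z\right)&=\sum_{k=0}^m(-1)^{k(N+1)+N}\left(\frac z2\right)^{-2k}\prod_{j=1}^{2N}\G\left(\frac j{2N}+\frac12+\nu+k\right).
\end{align*}
These are the definitions given there, specialized to $\mu=\frac12$ and $w=0$. We abbreviate
\begin{align*}
T_m(z)&:=\frac{2^{\frac12+\lambda}\pi^{(1-N)\nu-N}}{z^{1+\frac1N+\nu}}\cdot\frac{\sin\left(\frac\pi2(N-a)\right)}{2^{N-1}}\,C_{m,N}\left(\tfrac12,\nu,0;z\right),\\
Q_{a,m}(y)&:=\frac y{2\pi^2}\sum_{k=0}^m\left(-\frac{y^2}{4\pi^2}\right)^k\zeta(-2kN-N-a)\zeta(2k+2),\\
A&:=\frac{2(2\pi)^{\frac1N-\frac12}N^{\frac{a-1}2}}{y^{\frac1N+\nu}},\qquad z_n:=\frac{4\pi^{N+1}n}{yN^N}.
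\end{align*}

\begin{theorem}\label{cont}
Let $m\geq-1$ be an integer. For $\re(a)>-(2m+3)N$ and $\re(y)>0$,
\begin{equation}\label{conteq}
\sum_{n=1}^\infty\sigma_a^{(N)}(n)e^{-ny}=P_a(y)+Q_{a,m}(y)+A\sum_{n=1}^\infty\frac{S_a^{(N)}(n)}{n^\nu}\left[{}_{\frac12}K_\nu^{(N)}(z_n,0)-T_m(z_n)\right],
\end{equation}
and the series on the right converges absolutely.
\end{theorem}

The case $m=-1$ is the second form of \cite[Theorem 2.1]{bdg}. The cases $m\geq0$ give \cite[Theorem 2.3]{bdg}, which assumes $\re(a)>-(2m+2)N-1$.

\begin{remark}\label{limits}
At some integers $a$, such as $a=N-1$, individual terms of these identities are singular. There $P_a(y)+Q_{a,m}(y)$ and each expression in square brackets are to be read as their limits in $a$, and likewise $P_a(y)$ in \eqref{maineq}. The proof shows that the limits exist.
\end{remark}

\section{Preliminaries}

Apart from the residue theorem, we use only the following textbook facts; see \cite[Chapter 5]{nist} and \cite{titch}. The reflection and multiplication formulas are
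\begin{align}
\G\left(\frac{1-s}2\right)\G\left(\frac{1+s}2\right)&=\frac\pi{\cos(\pi s/2)},\label{refl}\\
\prod_{j=1}^M\G\left(\frac{s+j-1}M\right)&=(2\pi)^{\frac{M-1}2}M^{\frac12-s}\G(s)\qquad(M\in\mathbb N).\label{gauss}
\end{align}
With $\int_{(\kappa)}$ denoting integration upwards along $\re(s)=\kappa$,
\begin{equation}\label{cahen}
e^{-z}=\frac1{2\pi i}\int_{(\kappa)}\G(s)z^{-s}\,ds\qquad(\kappa>0,\ \re(z)>0).
\end{equation}
The functional equation of the zeta function is $\zeta(s)=\chi(s)\zeta(1-s)$, where
\begin{equation}\label{chi}
\chi(s)=\pi^{s-\frac12}\frac{\G\left(\frac{1-s}2\right)}{\G\left(\frac s2\right)},\qquad\chi(1-s)=2(2\pi)^{-s}\G(s)\cos\left(\frac{\pi s}2\right).
\end{equation}
Finally, in each vertical strip there is a constant $C$ such that, with $t=\operatorname{Im}(s)$ and $|t|\geq1$,
\begin{equation}\label{growth}
\zeta(s),\ \chi(s)\ll|t|^C,\qquad\G(s),\ \frac1{\cos(\pi s/2)}\ll|t|^Ce^{-\pi|t|/2}.
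\end{equation}
Every integrand below is thus bounded by a power of $|t|$ times $e^{-\delta|t|}$ for some $\delta>0$, because the base of its complex power lies in the open right half-plane. Hence all our integrals converge absolutely, and horizontal segments contribute nothing when a path is moved.

\section{Results on the Meijer $G$-function and ${}_{1/2}K_\nu^{(N)}(z,0)$}

Let $m\geq-1$ and $\re(a)>-(2m+3)N$. We can then fix a real number $c$ with
\begin{equation}\label{c}
-2m-3<c<\min\left\{-2m-2,\ \frac{\re(a)}N\right\}.
\end{equation}
In particular $c<0$. For $\re(x)>0$, define
\begin{equation}\label{I}
\phi(s):=\frac{\chi(Ns-a)}{2\cos(\pi s/2)},\qquad I(x):=\frac1{2\pi i}\int_{(c)}\phi(s)x^s\,ds.
\end{equation}
We put $r:=\pi/N$, and note that
\begin{equation}\label{res}
\operatorname*{Res}_{s=-2k-1}\frac1{2\cos(\pi s/2)}=\frac{(-1)^k}\pi.
\end{equation}

\begin{lemma}\label{kernel}
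If $a\notin\{-N-1,-N-3,\dots\}$, then
\begin{equation}\label{kerneleq}
I(x)=\frac{N^{3/2}}{\pi^{5/2}}\,x^{\frac{a-1}N}\,\mathcal G_a\left(r^{2N}x^2\right)-\frac1\pi\sum_{k=0}^m(-1)^k\frac{\chi(-2kN-N-a)}{x^{2k+1}}.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{Gdef} take $X=r^{2N}x^2$ and substitute $w=\frac{1+u}{2N}$, where $u=Ns-a$. Then $dw=ds/2$ and $X^w=r^{1+u}x^{s+\frac{1-a}N}$. Since $b-w=\frac{1-s}2$, the first two gamma factors give $\pi/\cos(\pi s/2)$ by \eqref{refl}. By \eqref{gauss} and \eqref{chi}, the product over $j$ is
\[
\prod_{j=1}^N\frac{\G\left(\frac1N\left(\frac{1-u}2+j-1\right)\right)}{\G\left(\frac1N\left(\frac u2+j-1\right)\right)}=N^{u-\frac12}\frac{\G\left(\frac{1-u}2\right)}{\G\left(\frac u2\right)}=r^{\frac12-u}\chi(u).
\]
Therefore
\[
\mathcal G_a\left(r^{2N}x^2\right)=\frac{\pi^{5/2}}{N^{3/2}}\,x^{\frac{1-a}N}\cdot\frac1{2\pi i}\int_{L'}\phi(s)x^s\,ds.
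\]
The path $L'$ has the points $-1,-3,\dots$ on its left, and the points $1,3,\dots$ and $\lambda,\lambda+\frac2N,\lambda+\frac4N,\dots$ on its right. By \eqref{c}, the line $\re(s)=c$ separates these points in the same way, except that it has $-2k-1$ on its right for $0\leq k\leq m$. So $\frac1{2\pi i}\int_{L'}\phi(s)x^s\,ds$ equals $I(x)$ plus the residues at these $m+1$ points, and \eqref{res} gives \eqref{kerneleq}.
\end{proof}

The next lemma only rewrites \eqref{kerneleq} in the notation of \cite{bdg}. It is not needed for Theorem \ref{main}.

\begin{lemma}\label{notation}
For $a\notin\mathbb Z$ and $n\in\mathbb N$,
\[
An^{-\nu}\left[{}_{\frac12}K_\nu^{(N)}(z_n,0)-T_m(z_n)\right]=n^{-\lambda}I\left(\frac{2\pi n}y\right).
\]
\end{lemma}

\begin{proof}
Let $x=2\pi n/y$, so that $z_n=2r^Nx$, and let $W=\pi(2\pi)^{\nu-\frac12}N^{\frac{1-a}2}x^{-\nu-\frac1N}$. As $\lambda=2\nu+\frac1N$, substitution in the definitions gives
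\[
An^{-\nu}W=n^{-\lambda},\qquad{}_{\frac12}K_\nu^{(N)}(z_n,0)=W\cdot\frac{N^{3/2}}{\pi^{5/2}}\,x^{\frac{a-1}N}\,\mathcal G_a\left(r^{2N}x^2\right).
\]
Put $v_k=1+a+(2k+1)N$. By \eqref{gauss} with $M=2N$, the product of gamma functions in $C_{m,N}$ is $(2\pi)^{N-\frac12}(2N)^{\frac12-v_k}\G(v_k)$. Also $(-1)^{(k+1)N}\sin\left(\frac\pi2(N-a)\right)=\cos\left(\frac\pi2v_k\right)$. Hence, by \eqref{chi},
\[
\frac{\sin\left(\frac\pi2(N-a)\right)}{2^{N-1}}\,C_{m,N}\left(\tfrac12,\nu,0;z_n\right)=\pi^Nr^{N+a+\frac12}\sum_{k=0}^m(-1)^k\frac{\chi(1-v_k)}{x^{2k}}.
\]
The remaining factor of $T_m(z_n)$ is $2^{\nu-\frac12}\pi^{\nu-\frac a2-N}r^{-N-1-\frac a2}x^{-1-\nu-\frac1N}$, so
\[
T_m(z_n)=W\cdot\frac1\pi\sum_{k=0}^m(-1)^k\frac{\chi(1-v_k)}{x^{2k+1}}.
\]
By Lemma \ref{kernel}, the expression in square brackets is therefore $W\,I(x)$.
\end{proof}

\section{Proofs of the main transformations}

Both theorems are forms of the following identity.

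\begin{proposition}\label{shift}
Let $m\geq-1$ and $\re(a)>-(2m+3)N$, and let $I$ be given by \eqref{c} and \eqref{I}. Then
\begin{equation}\label{master}
\sum_{n=1}^\infty\sigma_a^{(N)}(n)e^{-ny}=P_a(y)+Q_{a,m}(y)+\sum_{n=1}^\infty\frac{S_a^{(N)}(n)}{n^\lambda}\,I\left(\frac{2\pi n}y\right),
\end{equation}
and the series on the right converges absolutely.
\end{proposition}

\begin{proof}
Suppose first that $a\notin\mathbb Z$, and take $\kappa>\max\{1,\re(\lambda)\}$. By \eqref{cahen} and absolute convergence,
\[
\sum_{n=1}^\infty\sigma_a^{(N)}(n)e^{-ny}=\sum_{d,\ell\geq1}d^ae^{-d^N\ell y}=\frac1{2\pi i}\int_{(\kappa)}F(s)\,ds,
\]
where
\begin{equation}\label{F}
F(s):=\G(s)\zeta(s)\zeta(Ns-a)y^{-s}=\frac{\zeta(1-s)\zeta(Ns-a)}{2\cos(\pi s/2)}\left(\frac{2\pi}y\right)^s.
\end{equation}
The second expression comes from the functional equation.

Move the line to $\re(s)=c$, as \eqref{growth} permits. By \eqref{c}, the poles crossed are $0$, $1$, $\lambda$ and $-2k-1$ for $0\leq k\leq m$. They are distinct and at most simple, since $\lambda\notin\mathbb Z$. By the first expression in \eqref{F} and $\zeta(0)=-\frac12$, the residues at $0$, $1$ and $\lambda$ are the three terms of $P_a(y)$. By the second expression and \eqref{res}, the residue at $-2k-1$ is
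\[
\frac{(-1)^k}\pi\left(\frac y{2\pi}\right)^{2k+1}\zeta(2k+2)\zeta(-2kN-N-a),
\]
which is the $k$-th term of $Q_{a,m}(y)$.

On the new line, apply the functional equation to $\zeta(Ns-a)$ as well:
\[
F(s)=\phi(s)\left(\frac{2\pi}y\right)^s\zeta(1-s)\zeta(1+a-Ns).
\]
Since $c<0$ and $Nc<\re(a)$, both zeta functions are given there by absolutely convergent series, and
\begin{equation}\label{dual}
\zeta(1-s)\zeta(1+a-Ns)=\sum_{d,\ell\geq1}\ell^{s-1}d^{Ns-a-1}=\sum_{n=1}^\infty\frac{S_a^{(N)}(n)}{n^\lambda}\,n^s.
\end{equation}
Integrating term by term gives \eqref{master}. This is justified, and the resulting series converges absolutely, because
\begin{equation}\label{major}
\sum_{d,\ell\geq1}\ell^{c-1}d^{Nc-\re(a)-1}\int_{(c)}\left|\phi(s)\left(\frac{2\pi}y\right)^s\right||ds|<\infty.
\end{equation}

Now let $a_0>-(2m+3)N$ be an integer. One value of $c$ satisfies \eqref{c} for all $a$ in a small closed disc about $a_0$. By \eqref{growth}, the sum and the integral in \eqref{major} have convergent majorants independent of $a$ in this disc. So $I(2\pi n/y)$ and the series on the right of \eqref{master} are continuous in $a$ at $a_0$, as is the left-hand side. Hence $P_a(y)+Q_{a,m}(y)$ has a limit at $a_0$, and \eqref{master} holds there too.
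\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $m=-1$ in Proposition \ref{shift} and Lemma \ref{kernel}. The sums over $k$ are empty, and
\[
n^{-\lambda}I\left(\frac{2\pi n}y\right)=\frac{N^{3/2}}{\pi^{5/2}}\left(\frac{2\pi}y\right)^{\frac{a-1}N}n^{-2/N}\,\mathcal G_a\left(\frac{4\pi^{2N+2}n^2}{y^2N^{2N}}\right).
\]
Thus \eqref{master} is \eqref{maineq}.\qed

\subsection{Proof of Theorem \ref{cont}}
For $a\notin\mathbb Z$, Lemma \ref{notation} shows that \eqref{master} and \eqref{conteq} agree term by term. Since $I$ is continuous in $a$, they also agree at the integers, in the sense of Remark \ref{limits}.\qed

\section{A special case of the transformations: $a-N$ even}

In the case that Ramanujan considered, $I(x)$ is elementary. Proposition \ref{shift} then returns the transformation studied in \cite{kty,dm} without any reduction formula for $\mathcal G_a$. Let $J=\{-(N-1),-(N-3),\dots,N-1\}$.

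\begin{corollary}
Let $a-N$ be an even integer, let $\varepsilon=(-1)^{1+\frac{N-a}2}$, and choose $m\geq-1$ with $a>-(2m+3)N$. Then
\[
\sum_{n=1}^\infty\frac{n^a}{e^{n^Ny}-1}=P_a(y)+Q_{a,m}(y)+\frac\varepsilon N\left(\frac{2\pi}y\right)^\lambda\sum_{j\in J}\sum_{\ell=1}^\infty\frac{e^{\frac{\pi ij(\lambda-1)}2}\,\ell^{\lambda-1}}{\exp\left(2\pi e^{\frac{\pi ij}{2N}}\left(\frac{2\pi\ell}y\right)^{1/N}\right)-1}.
\]
\end{corollary}

\begin{proof}
Put $v=1+a-Ns$ and $\theta=\frac\pi2(s-1)$. By \eqref{chi},
\[
\phi(s)=\varepsilon(2\pi)^{-v}\G(v)\frac{\sin N\theta}{\sin\theta}=\varepsilon(2\pi)^{-v}\G(v)\sum_{j\in J}e^{ij\theta}.
\]
Substitute $s=\lambda-v/N$ in \eqref{I}. Since $\re(v)>1$ on the line and $|\arg(e^{\frac{\pi ij}{2N}}x^{1/N})|<\frac\pi2$, formula \eqref{cahen} gives
\[
I(x)=\frac\varepsilon N\,x^\lambda\sum_{j\in J}e^{\frac{\pi ij(\lambda-1)}2}\exp\left(-2\pi e^{\frac{\pi ij}{2N}}x^{1/N}\right).
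\]
Insert this in \eqref{master}, write $n=d^N\ell$, and sum the geometric series over $d$.
\end{proof}

The choice $a=N$ is \cite[Theorem 2.6]{bdg}. As a check on the signs, $N=a=1$ and $y=2\pi$ give the classical value $\sum_{n\geq1}n/(e^{2\pi n}-1)=\frac1{24}-\frac1{8\pi}$.

\section{Concluding remarks}

(1) The half-planes in Theorems \ref{main} and \ref{cont} are the largest open half-planes in which the series converge absolutely. Indeed, let $\re(a)=-(2m+3)N$ and $a\notin\mathbb Z$. The series in \eqref{conteq} with $m+1$ in place of $m$ converges absolutely. By the proof of Lemma \ref{notation}, its terms differ from those for $m$ by a fixed nonzero multiple of $S_a^{(N)}(n)n^{-\lambda-2m-3}$. At $n=p^N$ with $p$ prime, this quantity has modulus at least $p^{-1}-p^{-2}$, and $\sum_p1/p$ diverges.

(2) The contour shift in Proposition \ref{shift} does not need $N$ to be an integer. For real $N>0$ and $\lambda\notin\mathbb Z$, with $m$ and $c$ as in \eqref{c}, we leave the double sum in \eqref{dual} ungrouped and obtain
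\[
\sum_{d=1}^\infty\frac{d^a}{e^{d^Ny}-1}=P_a(y)+Q_{a,m}(y)+\sum_{d,\ell\geq1}\frac1{d^{1+a}\ell}\,I\left(\frac{2\pi d^N\ell}y\right).
\]
Integrality serves only to collect these terms and to write $I$ as a Meijer $G$-function.

\end{document}
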